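```latex
\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\setlist[enumerate]{label=(\arabic*)}

\title{\bf Dense soliton gases of the defocusing nonlinear Schr\"odinger equation under weak loss and gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theory of soliton gases rests on conservation of the Lax spectrum, which is destroyed by loss or gain. We determine how the spectrum evolves for the defocusing nonlinear Schr\"odinger equation with linear loss or gain at rate $\nu$ on a ring of length $L$. For every solution with bounded mass density and bounded energy per unit mass, the normalized distribution of the actions changes by at most $C(|\nu|L)^\kappa$, uniformly in time and in $L$. No randomness, non-resonance or local equilibrium is assumed, and the smallness of $|\nu|L$ cannot be dropped. In the thermodynamic limit, the density of states at any time is obtained by minimizing a logarithmic energy plus a transport cost. In particular, a damped dark soliton gas keeps its number of solitons and its genus, and its spectral scaling function decays exponentially. The Fourier spectrum of the fully damped field is the initial action distribution. Conversely, every gas can be produced by slowly amplifying a linear wave field.
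\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns soliton gases of the defocusing nonlinear Schr\"odinger (NLS) equation with linear loss ($\nu>0$) or gain ($\nu<0$),
\begin{equation}\label{NLS}
 iq_t+q_{xx}-2|q|^2q=-i\nu q,\qquad x\in\R/L\mathbb Z,\quad L\ge1 .
\end{equation}
The substitution $u=e^{\nu t}q$ gives an equation with a time-dependent coupling,
\begin{equation}\label{NLSg}
 iu_t+u_{xx}-2e^{-2\nu t}|u|^2u=0 .
\end{equation}
These equations model light in an attenuating or amplifying fibre with normal dispersion, and Bose--Einstein condensates whose atom number or interaction strength varies. For $\nu=0$ the equation is integrable. On a background of modulus one it has dark solitons, which correspond to eigenvalues $\lambda\in(-1,1)$ of the Zakharov--Shabat operator and travel with velocity $2\lambda$.

A soliton gas is a field with a positive number of solitons per unit length. Its kinetic theory goes back to Zakharov \cite{Z} and to El and Kamchatnov \cite{EK}; see the review \cite{Rev}, and Tovbis and Wang \cite{TW} for dark solitons. Rigorous Riemann--Hilbert asymptotics of a gas were obtained for KdV by Girotti, Grava, Jenkins and McLaughlin \cite{GGJM}. Bertola, Wang, Yan and Zhu \cite{BWYZ} constructed dark soliton gases of arbitrary genus and found their large-space and long-time asymptotics. Doyon \cite{Do} located the solitons inside a dense KdV gas, and Aggarwal and Nicoletti \cite{AN} proved a hydrodynamic limit for the Toda lattice. All these theorems concern exactly isospectral flows.

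In experiments the flow is not isospectral. Fache et al.\ observed, in a KdV-type electrical line \cite{F1} and in a focusing fibre loop \cite{F2}, that weak loss or gain completely rearranges the spectrum of a dense gas. They pointed out that the kinetic theory of soliton gases does not account for this. Formal descriptions of related problems exist: perturbed Whitham equations \cite{Ka}, and generalized hydrodynamics with a varying coupling \cite{BAC,KCB} or with losses \cite{BDD}. They assume that the field stays locally finite-gap or in local equilibrium. Rigorous averaging theorems for perturbed KdV and NLS equations \cite{KP,Hu,BMT} are set on a circle of fixed length, and use random forcing or typical initial data to deal with resonances. To our knowledge, no previous theorem describes the evolution of the spectrum of a dense gas under loss or gain.

\paragraph{Description of results.}
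We solve this problem for \eqref{NLS} when the damping time $1/|\nu|$ is long compared with the time, of order $L$, that a wave needs to cross the ring. There are two difficulties. The number of excited phases grows with $L$, so their frequencies become dense and no small-divisor estimate is available. Also, the spectral bands of a gas are exponentially narrow, so estimates for individual actions are not uniform in $L$. We avoid both by working off the real axis. An algebraic identity between the two Weyl functions shows that the effect of damping on the normalized actions is, up to a small error, a total time derivative.

We need some notation. Fields are smooth, $L$-periodic and not identically zero. Write $\av{\cdot}$ for the mean over a period, $\|q\|_r=\av{|q|^r}^{1/r}$, and
\begin{equation}
 M=\av{|q|^2},\qquad \mathcal E=\frac{\av{|q_x|^2+|q|^4}}{M},\qquad \mathcal N=\frac{\av{|q|^4}}{M}.
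\end{equation}
Solutions of \eqref{NLS} are global, and $M(t)=e^{-2\nu t}M(0)$. The \emph{Fourier spectrum} of $q=\sum_n\hat q_ne^{2\pi inx/L}$ is the probability measure $\varpi=M^{-1}\sum_n|\hat q_n|^2\delta_{\pi n/L}$. The Wasserstein distances on $\R$ are denoted by $W_1$ and $W_2$.

\begin{defi}\label{adm}
An analytic function $P=p+i\gamma$ of $k=\lambda+i\eta$, $\eta>0$, is \emph{admissible} if $P(k)-k$ is bounded, $\re P'\ge0$, and
\begin{equation}\label{rep}
 P(k)=k+\frac M2\int\frac{d\mu(\lambda')}{\lambda'-k},
\end{equation}
where the \emph{mass} $M$ is positive and $\mu$ is a probability measure with finite second moment. On the real axis $d\mu=\frac{2}{\pi M}\gamma\,d\lambda$, and $p$ is continuous and nondecreasing (see Section \ref{secvar}). The \emph{action distribution} of $P$ is the image $\alpha=p_*\mu$ of $\mu$ under $\lambda\mapsto p(\lambda)$.
\end{defi}

The quasimomentum of a periodic field, defined in \eqref{defP}, is admissible. Here $\gamma$ is the Lyapunov exponent and $dp/\pi$ is the density of states. Since $\gamma=0$ on the bands and $p=\pi n/L$ on the $n$-th gap,
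\[
 \alpha=\frac1M\sum_nI_n\,\delta_{\pi n/L},\qquad I_n=\frac2\pi\int_{\text{$n$-th gap}}\gamma\,d\lambda .
\]
The $I_n$ are the action variables per unit length \cite{GK,Ko}.

\paragraph{Long-time behaviour.}
The first result is an adiabatic theorem that holds for every solution and is uniform in the volume.

\begin{thm}\label{T1}
There is an absolute constant $\kappa>0$, and for each $K\ge1$ a constant $C_K$, with the following properties. Let $L\ge1$ and $\nu\ne0$, and let $q$ solve \eqref{NLS} with $M(0)\le K$ and $\mathcal E(0)\le K$.
\begin{enumerate}
\item Adiabatic invariance: for every $t\ge0$ such that $M(t)\le K$,
\begin{equation}\label{main}
 W_1\big(\alpha(t),\alpha(0)\big)\le C_K\,(|\nu|L)^{\kappa}.
\end{equation}
\item Final spectrum: if $\nu>0$, then $\varpi(t)$ converges to a limit $\varpi_\infty$ as $t\to\infty$, and
\begin{equation}
 W_1\big(\varpi_\infty,\alpha(0)\big)\le C_K\,(\nu L)^{\kappa}.
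\end{equation}
\item Sharpness of the time scale: let $q(x,0)=F(x/L)$, where $F$ is smooth and $1$-periodic and $|F|$ is not constant. There is $c=c(F)>0$ such that
\begin{equation}\label{sharp}
 W_1\big(\varpi_\infty,\alpha(0)\big)\ge c\qquad\text{whenever }L\ge1/c\text{ and }\nu L\ge1/c .
\end{equation}
\end{enumerate}
\end{thm}

The proof gives $\kappa=1/243$, which we have not tried to optimize. By item (3), the parameter $|\nu|L$ in \eqref{main} cannot be replaced by $|\nu|L^\theta$ for any $\theta<1$.

\paragraph{Large-volume behaviour.}
We call a sequence of $L_n$-periodic fields $q_n$ a \emph{gas} if $\mathcal E_n$ is bounded, $M_n\to M\in(0,\infty)$, and $\mu_n\to\mu$ weakly. Its quasimomentum is the admissible function $P=\lim P_n$ given by \eqref{rep}. Nothing is assumed about positions or phases, and the gas may contain both solitons and radiation.

\begin{thm}\label{T2}
Let $\alpha$ be a probability measure with finite second moment, and let $M>0$.
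\begin{enumerate}
\item Reconstruction: exactly one admissible function $P[\alpha,M]$ has action distribution $\alpha$ and mass $M$. It is the quasimomentum of a gas. Its measure $\mu$ is the unique minimizer, among probability measures with finite second moment, of
\begin{equation}\label{J}
 \mathcal J(\mu)=\frac12W_2(\mu,\alpha)^2+\frac M4\iint\ln\frac1{|\lambda-\lambda'|}\,d\mu(\lambda)\,d\mu(\lambda').
\end{equation}
\end{enumerate}
Now let $q_n$ solve \eqref{NLS} with parameters $\nu_n\neq0$ and $L_n$ such that $\nu_nL_n\to0$.
\begin{enumerate}[resume]
\item Evolution: suppose that $q_n(0)$ is a gas with quasimomentum $P[\alpha,M]$, that $t_n\ge0$, and that $\nu_nt_n\to\tau\in\R$. Then $q_n(t_n)$ is a gas with quasimomentum
\begin{equation}\label{evol}
 P_\tau=P[\alpha,e^{-2\tau}M].
\end{equation}
\item Synthesis: suppose that $\nu_n<0$, $\mathcal E_n(0)$ is bounded, $\mathcal N_n(0)\to0$, and $\varpi_n(0)\to\alpha$ weakly. If $M_n(t_n)=M$, then $q_n(t_n)$ is a gas with quasimomentum $P[\alpha,M]$.
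\end{enumerate}
\end{thm}

Thus any gas can be grown from a weak field with the right Fourier spectrum, whatever its phases. Slow amplification was used numerically to grow focusing integrable turbulence by Agafontsev and Zakharov \cite{AZ}.

We now specialize to dark soliton gases on a unit background, for which $\gamma=0$ outside $[-1,1]$. If the solitons have density of states $f=p'/\pi$, the \emph{spectral scaling function} of \cite{TW} is, up to normalization, $\sigma=\gamma/f$. Condensates are the gases with $\sigma=0$. We say that $P$ has \emph{genus $N$} if the support of $dp$ has exactly $N+1$ gaps and $\gamma=0$ a.e.\ on that support. This is the spectrum of the state that the genus-$N$ gas of \cite{BWYZ} approaches as $x\to-\infty$.

\begin{thm}\label{T3}
Let $P_0=P[\alpha,M]$ satisfy $\gamma_0=0$ a.e.\ outside $[-1,1]$, and let $P_\tau=p_\tau+i\gamma_\tau$ be its evolution \eqref{evol}.
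\begin{enumerate}
\item Soliton number: $\gamma_\tau=0$ a.e.\ outside a compact interval whose measure under $dp_\tau/\pi$ equals the initial number of solitons per unit length, $(p_0(1)-p_0(-1))/\pi$.
\item Genus: if $P_0$ has genus $N$, so does $P_\tau$ for every $\tau$.
\item Condensation: suppose that $\gamma_0\,d\lambda=\sigma(p_0)\,dp_0/\pi$ on $p_0^{-1}(J)$ for an interval $J$. Then
\[
 \gamma_\tau\,d\lambda=e^{-2\tau}\sigma(p_\tau)\,dp_\tau/\pi\quad\text{on }p_\tau^{-1}(J).
\]
The limiting Fourier spectrum $\alpha$ of the damped gas has density $2\sigma/(\pi^2M)$ on $J$.
\item Uniform gas: let $f=c/\pi$ on $(-1,1)$ with $0<c<1$, that is, $P_0=(1-c)\sqrt{k^2-1}+ck$. Then
\begin{equation}\label{uniform}
 P_\tau=\Big(1-\frac cA\Big)\sqrt{k^2-A^2}+\frac cA\,k,\qquad A=\frac c2+\sqrt{\frac{c^2}4+(1-c)e^{-2\tau}} .
\end{equation}
The gas stays uniform on $(-A,A)$, and its density of states $c/(\pi A)$ increases to $1/\pi$. Its limiting Fourier spectrum is the semicircle law on $[-c,c]$.
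\end{enumerate}
\end{thm}

\begin{rmk}
Formal differentiation of \eqref{evol} gives the kinetic equation
\[
 \partial_\tau f+\partial_\lambda\Big[\Big(\frac v2-2\lambda\Big)f\Big]=0,\qquad
 v(\lambda)+\frac1\pi\,\mathrm{p.v.}\!\int\frac{v(\lambda)-v(\lambda')}{(\lambda-\lambda')^2}\,\gamma(\lambda')\,d\lambda'=4\lambda ,
\]
where $v$ is the effective velocity. An equation of this type was predicted in \cite{BAC,KCB} under the hypothesis of local relaxation. We do not use this differential form.
\end{rmk}

\begin{rmk}
With $\hbar=1/L$, $X=\hbar x$ and $T=\hbar t$, equation \eqref{NLS} becomes
$i\hbar q_T+\hbar^2q_{XX}-2|q|^2q=-i\hbar(\nu L)q$ on the unit circle. So Theorem \ref{T1} is uniform in the semiclassical limit at a fixed small damping rate. It holds through wave breaking and any number of interactions of dispersive shocks.
\end{rmk}

\begin{rmk}
Several tools have earlier sources. Local conservation laws built from the diagonal Green's function are central in \cite{HKV}. Lemma \ref{divcurl} is the computation behind the interaction Morawetz identity, see \cite{PV}. The idea that perturbations with bilocal generators break integrability only weakly appears in the physics literature \cite{SM}. The Euler--Lagrange equation of \eqref{J} is a classical Bethe equation of the kind studied in \cite{KMMZ}, and the displacement convexity of the logarithmic energy is known \cite{CFP}. The main new step is Proposition \ref{key}.
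\end{rmk}

Section \ref{sec2} sets up the spectral theory and the variational principle. Section \ref{sec3} proves items (1) and (2) of Theorem \ref{T1}, and Section \ref{sec4} proves Theorem \ref{T2}. Appendix \ref{appA} treats dark soliton gases, Appendix \ref{appB} proves \eqref{sharp}, and Appendix \ref{appC} contains the error estimates.

We do not determine the evolution when $|\nu|L$ stays away from zero, in particular on the whole line. By \eqref{sharp}, the adiabatic law fails there for general data. Whether it holds there for spatially homogeneous gases is left open.

\section{Spectral description of a periodic field}\label{sec2}

Equation \eqref{NLS} with $\nu=0$ is the compatibility condition of $\psi_x=U\psi$ and $\psi_t=V\psi$, where
\[
 U=\begin{pmatrix}-ik&\bar q\\ q&ik\end{pmatrix},\qquad
 V=\begin{pmatrix}2ik^2+i|q|^2&-2k\bar q-i\bar q_x\\ -2kq+iq_x&-2ik^2-i|q|^2\end{pmatrix}.
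\]
For a functional $G$ of $q$, let $\dot G$ be its derivative along the flow with $\nu=0$, and let $\D G=\frac{d}{d\theta}G[e^\theta q]\big|_{\theta=0}$. Along \eqref{NLS} we then have
\begin{equation}\label{chain}
 \frac{dG}{dt}=\dot G-\nu\,\D G .
\end{equation}

\subsection{Weyl functions and the quasimomentum}

Let $k=\lambda+i\eta$ with $\eta>0$. The spectral problem is self-adjoint, so the monodromy matrix has one eigenvalue inside the unit circle and one outside. Let $\psi$ and $\phi$ be the Floquet solutions decaying at $+\infty$ and at $-\infty$, respectively. Every solution satisfies
\begin{equation}\label{flux}
 \partial_x\big(|\psi_2|^2-|\psi_1|^2\big)=-2\eta|\psi|^2 .
\end{equation}
Hence the Weyl functions $a=\psi_1/\psi_2$ and $b=\phi_2/\phi_1$ take values in the open unit disc. They are periodic in $x$, analytic in $k$, smooth in $q$, and solve
\begin{equation}\label{ric}
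 a_x=-2ika+\bar q-qa^2,\qquad b_x=2ikb+q-\bar qb^2 .
\end{equation}
Since $\partial_x\ln\psi_2=ik+qa$, the quasimomentum is
\begin{equation}\label{defP}
 P(k)=k-i\av{qa}=k+i\av{\bar qb}.
\end{equation}
The two expressions agree because $qa+\bar qb=-\partial_x\ln(1-ab)$ and $\re(1-ab)>0$. Put $\rho=\re P'=\partial_\lambda p$, and define
\begin{equation}\label{defs}
\begin{gathered}
 w=\frac{1+ab}{1-ab},\qquad r=\re w=\frac{1-|ab|^2}{|1-ab|^2},\qquad h=\frac{qa-\bar qb}{1-ab},\\
 y=\eta\,\frac{1+|a|^2}{1-|a|^2},\qquad \xi_+=\frac{2\eta a}{1-|a|^2},\qquad \xi_-=\frac{2\eta b}{1-|b|^2},\qquad s=\im(q\xi_+).
\end{gathered}
\end{equation}
Note that $b(-x)$ is the function $a$ of the field $-\bar q(-x)$. Estimates for $a$ therefore carry over to $b$.

\begin{lem}\label{basic}
The following statements hold.
\begin{enumerate}
\item $P'=\av w$, $\ \D P=-i\av h$, $\ \rho=\av r$ and $\gamma=\av y$.
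\item $P$ is admissible with mass $M=\av{|q|^2}$. Moreover $|P-k|\le\sqrt M$ and $\int\lambda^2d\mu=\mathcal E/4$. Every moment of $M\mu$ is the mean of a polynomial in $q$, $\bar q$ and their derivatives.
\item $\|\xi_\pm\|_4\le\|q\|_4$, $\ \|y\|_4\le\eta+\|q\|_4$, $\ |w|^2\le4ry/\eta$ and $|w|\le4y/\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\partial$ stand for $\partial_k$ or $\D$, and set
\begin{equation}\label{Theta}
 \Theta=\frac{\det(\phi,\partial\psi)}{\det(\phi,\psi)}=\frac{\partial\psi_2}{\psi_2}-\frac{b\,\partial a}{1-ab}.
\end{equation}
As $U$ is traceless, $\Theta_x=\det(\phi,(\partial U)\psi)/\det(\phi,\psi)$. This equals $iw$ for $\partial=\partial_k$ and $h$ for $\partial=\D$. The second form in \eqref{Theta} gives $\av{\Theta_x}=i\,\partial P$, which proves the first three formulas. By \eqref{flux}, the function
\begin{equation}\label{Y}
 Y=\tfrac12\ln\big(|\psi_2|^2-|\psi_1|^2\big)=\ln|\psi_2|+\tfrac12\ln(1-|a|^2)
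\end{equation}
satisfies $Y_x=-y$. Taking the mean gives $\gamma=\av y$.

(2) From \eqref{defP}, $|P-k|\le\av{|q|}\le\sqrt M$. By (1), $\rho>0$ and $\im(P-k)\ge0$. As $k\to i\infty$, the Riccati equation gives the standard expansion $a\sim\sum_{n\ge1}a_n(2ik)^{-n}$ in differential polynomials, with $a_1=\bar q$, $a_2=-\bar q_x$ and $a_3=\bar q_{xx}-q\bar q^2$. The Herglotz representation and the Hamburger--Nevanlinna theorem now give \eqref{rep} and identify the moments. These are the classical trace formulas \cite{GK,Ko}.

(3) We have $y^2=\eta^2+|\xi_+|^2$, and \eqref{ric} gives $y_x=2|\xi_+|^2+2\re(q\xi_+)$. Multiply by $|\xi_+|^2=y^2-\eta^2$ and take the mean. This gives $\av{|\xi_+|^4}\le\av{|q||\xi_+|^3}$, and H\"older's inequality yields the first two bounds. Finally,
\[
 |w|^2\le\frac4{|1-ab|^2}=\frac{4r}{1-|ab|^2}\le\frac{4r}{1-|a|^2}\le\frac{4ry}\eta ,
\]
and the last bound follows from $r\le|w|$.
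\end{proof}

\subsection{Regularized actions}

For $R\ge1$, let $\mathcal T_R$ be the set of real $\varphi\in C^2(\R)$ supported in $[-R,R]$ with $|\varphi|,|\varphi'|,|\varphi''|\le1$. For $\varphi\in\mathcal T_R$ and $\eta\ge0$ put
\begin{equation}
 \mathcal A_\eta=\int_\R\varphi\big(p(\lambda+i\eta)\big)\,\gamma(\lambda+i\eta)\,d\lambda,
 \qquad\text{so that}\qquad \mathcal A_0=\frac{\pi M}2\int\varphi\,d\alpha .
\end{equation}
For every admissible $P$ we have $\mathcal A_\eta\to\mathcal A_0$ as $\eta\to0$, by bounded convergence. For a periodic field, the integrand is supported in $I_R=[-R-\sqrt M,R+\sqrt M]$, and
\begin{equation}\label{rhoint}
 \int_{I_R}\rho(\lambda+i\eta)\,d\lambda\le2R+4\sqrt M .
\end{equation}
Both facts follow from $|p-\lambda|\le\sqrt M$.

\begin{lem}\label{reg}
For a periodic field and $0<\eta\le1$ we have $|\mathcal A_\eta-\mathcal A_0|\le CR\eta^{1/2}$, where $C$ depends only on an upper bound for $M$.
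\end{lem}

\begin{proof}
By Lemma \ref{basic} and the Cauchy--Schwarz inequality, $|P'|^2\le4\rho\gamma/\eta$, while $\gamma\le1+\sqrt M$. With \eqref{rhoint}, this gives $|\partial_\eta\mathcal A_\eta|\le C\int_{I_R}|P'|\,d\lambda\le CR\eta^{-1/2}$. Integrate in $\eta$.
\end{proof}

\subsection{The variational principle}\label{secvar}

Let $P$ be admissible. The boundary function $p$ is nondecreasing because $\re P'\ge0$. It is also continuous. Indeed, $\rho$ is the Poisson integral of $dp$, so a jump at $\lambda_0$ would give $\partial_\eta\gamma=\rho\ge c/\eta$ at $\lambda_0+i\eta$. This is impossible, since $\gamma$ stays bounded as $\eta\to0$.

\begin{pro}\label{var}
If $P$ is admissible with action distribution $\alpha$ and mass $M$, then its measure $\mu$ is the unique minimizer of \eqref{J}. In particular, $\alpha$ and $M$ determine $P$.
\end{pro}

\begin{proof}
The measure $\mu$ has a bounded density and a finite second moment. So $\mathcal J(\mu)$ is finite, and the quantile function $\Lambda\in L^2(0,1)$ of $\mu$ is strictly increasing. The quantile function of $\alpha$ is $p\circ\Lambda$.

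Let $\tilde\Lambda$ be the quantile function of a competitor $\tilde\mu$, and write $\Delta\Lambda=\Lambda(\omega)-\Lambda(\omega')$. Taking the real part of \eqref{rep} and symmetrizing, we get
\[
 \int_0^1\tilde\Lambda\,\big(\Lambda-p(\Lambda+i\eta)\big)\,d\omega
 =\frac M4\iint\frac{\Delta\tilde\Lambda\,\Delta\Lambda}{(\Delta\Lambda)^2+\eta^2}\,d\omega\,d\omega' .
\]
Let $\eta\to0$, using dominated convergence on the left and monotone convergence on the right. With $Q=\Delta\tilde\Lambda/\Delta\Lambda\ge0$, this gives
\begin{equation}\label{EL}
 \int_0^1\tilde\Lambda\,(\Lambda-p\circ\Lambda)\,d\omega=\frac M4\iint Q\,d\omega\,d\omega' .
\end{equation}
Now expand $W_2(\tilde\mu,\alpha)^2=\|\tilde\Lambda-p\circ\Lambda\|_{L^2}^2$, and apply \eqref{EL} to $\tilde\Lambda$ and to $\Lambda$. We obtain
\[
 \mathcal J(\tilde\mu)-\mathcal J(\mu)=\frac12\|\tilde\Lambda-\Lambda\|_{L^2}^2+\frac M4\iint(Q-1-\ln Q)\,d\omega\,d\omega'\ge\frac12W_2(\tilde\mu,\mu)^2 .\qedhere
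\]
\end{proof}

\section{Long-time behaviour of the action distribution}\label{sec3}

We divide the time axis into a nonlinear region, where $M$ is bounded below, and a weakly nonlinear region, where $M$ is small. Both are treated with the following identity. Write $\Cov(e_1,e_2)=\av{e_1e_2}-\av{e_1}\av{e_2}$, and let $\partial^{-1}e$ be the mean-zero periodic primitive of $e-\av e$. Then
\begin{equation}\label{prim}
 \|\partial^{-1}e\|_\infty\le2L\|e\|_1 .
\end{equation}
This inequality is the only source of the factor $L$ in \eqref{main}.

\begin{lem}\label{divcurl}
If $\partial_te_m+\partial_xJ_m=0$ on the ring for $m=1,2$, then
\[
 \frac d{dt}\av{e_1\,\partial^{-1}e_2}=\Cov(J_1,e_2)-\Cov(e_1,J_2).
\]
\end{lem}

\begin{proof}
Use $\partial_t\partial^{-1}e_2=\av{J_2}-J_2$ and integrate by parts.
\end{proof}

\subsection{Nonlinear region}

The densities $y$ and $r$, whose means are the Lyapunov exponent and the density of states, are locally conserved by the integrable flow. The next lemma shows that they move with almost the same velocity when $\eta$ is small. Define
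\begin{equation}\label{beta}
 \beta=\re\Big[\frac{\partial_ka}{1-|a|^2}\cdot\frac{b-\bar a}{1-ab}\Big].
\end{equation}

\begin{lem}\label{local}
For every field,
\begin{equation}\label{null}
 rs-y\im h=\tfrac12\eta\,\partial_x\im w .
\end{equation}
Along the flow with $\nu=0$,
\begin{align}
 y_t+\partial_x(4\lambda y+2s)&=0,\label{cy}\\
 r_t+\partial_x(4\lambda r-4\eta\im w+2\im h)&=0,\label{cr}\\
 \beta_t+4\lambda\beta_x&=4(y-\eta r)+2\partial_\lambda s+2\re h.\label{cb}
\end{align}
\end{lem}

\begin{proof}
By \eqref{ric}, $w_x=2(qa+\bar qb)/(1-ab)$. With $u_+=\im(qa)$ and $u_-=\im(\bar qb)$, we find
\begin{align*}
 |1-ab|^2\im h&=(1-|b|^2)u_+-(1-|a|^2)u_-,\\
 \tfrac12|1-ab|^2\im w_x&=(1+|b|^2)u_++(1+|a|^2)u_- .
\end{align*}
Since $s=2\eta u_+/(1-|a|^2)$, formula \eqref{null} follows from
\[
 2(1-|a|^2|b|^2)-(1+|a|^2)(1-|b|^2)=(1-|a|^2)(1+|b|^2).
\]

For $\nu=0$, evolve $\psi$ and $\phi$ by $V$. They remain Floquet solutions with the same multipliers, because $V$ is periodic in $x$. In particular $\dot P=0$. From $\re V_{11}=-4\lambda\eta$ and $V_{21}-\overline{V_{12}}=-4i\eta q$ we get
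\[
 \partial_t\big(|\psi_2|^2-|\psi_1|^2\big)=8\lambda\eta|\psi|^2+8\eta\im(q\psi_1\bar\psi_2).
\]
Take $Y$ from \eqref{Y}, and $\Theta$ from \eqref{Theta} with $\partial=\partial_k$. As before, $\Theta_t=\det(\phi,(\partial_kV)\psi)/\det(\phi,\psi)$. Thus
\begin{equation}\label{potentials}
 Y_x=-y,\qquad Y_t=4\lambda y+2s,\qquad \Theta_x=iw,\qquad \Theta_t=-4ikw-2h .
\end{equation}
Equality of the mixed derivatives of $Y$ and of $\im\Theta$ gives \eqref{cy} and \eqref{cr}.

Finally, the term $\partial_k\psi_2/\psi_2$ cancels in the difference
\[
 \partial_\lambda Y-\re\Theta=\re\Big[\partial_ka\Big(\frac b{1-ab}-\frac{\bar a}{1-|a|^2}\Big)\Big]=\beta .
\]
So \eqref{potentials} gives $\beta_x=\im w-\partial_\lambda y$ and
\[
 \beta_t=4y+4\lambda\,\partial_\lambda y+2\partial_\lambda s-4\lambda\im w-4\eta r+2\re h ,
\]
which is \eqref{cb}.
\end{proof}

The normalized action $\mathcal A_\eta/M$ would be exactly conserved by \eqref{NLS} if $\D\mathcal A_\eta$ were equal to $2\mathcal A_\eta$. We show that the difference is a derivative along the integrable flow, plus a small remainder.

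\begin{pro}\label{key}
Let $\varphi\in\mathcal T_R$ and $0<\eta\le1$. Put $X=\av{y\,\partial^{-1}r}$ and $B=\av\beta$, and define
\[
 \mathcal Z=\frac12\int\big(\varphi'(p)X-\varphi(p)B\big)\,d\lambda,\qquad
 \mathcal R=-2\eta\int\big(\varphi(p)\rho+\varphi'(p)\Cov(y,\im w)\big)\,d\lambda ,
\]
where the integrals are taken along $\im k=\eta$. Then
\begin{equation}\label{cohom}
 \D\mathcal A_\eta-2\mathcal A_\eta=\dot{\mathcal Z}+\mathcal R .
\end{equation}
Moreover, with $C$ depending only on an upper bound for $\|q\|_4$,
\begin{equation}\label{errors}
 |\mathcal R|\le CR\,\eta^{1/2},\qquad |\mathcal Z|+|\D\mathcal Z|\le CRL\,\eta^{-4}.
\end{equation}
\end{pro}

\begin{proof}
Let $S=\av s$. By Lemma \ref{basic}(1), $\D p=\av{\im h}$ and $\D\gamma=-\av{\re h}$. The mean of \eqref{cb} is therefore
\begin{equation}\label{Dgamma}
 \D\gamma=2\gamma-2\eta\rho+\partial_\lambda S-\tfrac12\dot B .
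\end{equation}
Next apply Lemma \ref{divcurl} to \eqref{cy} and \eqref{cr}. The terms containing $4\lambda$ cancel, leaving
\[
 \dot X=2\Cov(s,r)-2\Cov(y,\im h)+4\eta\Cov(y,\im w).
\]
By \eqref{null}, $\av{rs-y\im h}=0$. Hence
\begin{equation}\label{closure}
 \gamma\,\D p-\rho S=\tfrac12\dot X-2\eta\Cov(y,\im w).
\end{equation}
Now $\D\mathcal A_\eta=\int\big(\varphi'(p)\gamma\,\D p+\varphi(p)\D\gamma\big)d\lambda$. Insert \eqref{Dgamma} and integrate the term with $\partial_\lambda S$ by parts, using $\partial_\lambda p=\rho$:
\[
 \D\mathcal A_\eta-2\mathcal A_\eta=\int\varphi'(p)\big(\gamma\,\D p-\rho S\big)\,d\lambda-\int\varphi(p)\big(2\eta\rho+\tfrac12\dot B\big)\,d\lambda .
\]
Together with \eqref{closure} and $\dot p=0$, this is \eqref{cohom}. The bounds \eqref{errors} are proved in Appendix \ref{appC1}.
\end{proof}

\subsection{Weakly nonlinear region}

For a probability measure $\mu$, write $m_\mu(k)=\int(\lambda'-k)^{-1}d\mu(\lambda')$.

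\begin{lem}\label{weak}
For every field and all $\eta>0$,
\[
 |\D m_\mu(k)|\le\mathcal N\eta^{-3},\qquad |m_\mu(k)-m_\varpi(k)|\le\mathcal N\eta^{-3}.
\]
\end{lem}

\begin{proof}
By \eqref{rep} and \eqref{defP}, $Mm_\mu=2(P-k)=-i\av{qa-\bar qb}$. Since $\D M=2M$ and $\D P=-i\av h$,
\[
 \D m_\mu=-\frac{2i}M\Big\langle(qa-\bar qb)\frac{ab}{1-ab}\Big\rangle .
\]
We have $|a|\le|\xi_+|/(2\eta)$, $|b|\le|\xi_-|/(2\eta)$ and $|a|/|1-ab|\le|\xi_+|/\eta$. The first bound follows from H\"older's inequality and Lemma \ref{basic}(3).

For the field $\theta q$ with $\theta\to0$, we have $a=\theta a^{(1)}+O(\theta^2)$, where $a^{(1)}$ is the periodic solution of $a^{(1)}_x=-2ika^{(1)}+\bar q$. Solving by Fourier series shows that $m_\mu\to m_\varpi$. Since $\mathcal N[\theta q]=\theta^2\mathcal N[q]$, integrating the first bound against $d\theta/\theta$ over $(0,1)$ gives the second.
\end{proof}

Small mass does not make $\mathcal N$ small uniformly in $L$, because the field may concentrate on a small part of the ring. The next lemma shows that $\mathcal N$ is small on time average.

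\begin{lem}\label{mor}
Under the hypotheses of Theorem \ref{T1}, suppose that $|\nu|L\le1$ and that $M\le K$ on $[0,T]$. Then $\mathcal E\le C_K$ on $[0,T]$, and for every $\vartheta>0$,
\begin{equation}\label{Nint}
 |\nu|\int_{\{t\in[0,T]:\,M(t)\le\vartheta\}}\mathcal N\,dt\le C_K\sqrt\vartheta .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{chain}, $d\mathcal E/dt=-2\nu\mathcal N$, and $0\le\mathcal N\le\mathcal E$. So on a time interval $J$ of length $1/|\nu|$, both $M$ and $\mathcal E$ change by at most a factor $e^2$.

Let $\varrho=|q|^2$, $j=2\im(\bar qq_x)$ and $\Pi=4|q_x|^2+2\varrho^2-\varrho_{xx}$. For $\nu=0$ we have $\varrho_t+j_x=0$ and $j_t+\Pi_x=0$. Apply Lemma \ref{divcurl} to $\mathcal I=M^{-2}\av{j\,\partial^{-1}\varrho}$. Using $j^2\le4\varrho|q_x|^2$, $\av{\varrho\varrho_{xx}}\le0$ and $\av\Pi\le4M\mathcal E$, we get
\[
 \dot{\mathcal I}\ge\frac{\av{\varrho\Pi-j^2}-M\av\Pi}{M^2}\ge\frac{2\av{\varrho^3}}{M^2}-4\mathcal E\ge\frac{2\mathcal N^2}M-4\mathcal E .
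\]
The last step is $\av{\varrho^2}^2\le M\av{\varrho^3}$. Since $\D\mathcal I=0$, the same lower bound holds for $d\mathcal I/dt$ along \eqref{NLS}. By \eqref{prim}, $|\mathcal I|\le4L\sqrt{\mathcal E}$. Integrating over $J$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{block}
 |\nu|\int_J\mathcal N\,dt\le C\sqrt{M(1+\mathcal E)},
\end{equation}
where $C$ is absolute and the right side is evaluated at any point of $J$.

Hence $\sqrt{1+\mathcal E}$ changes on $J$ by at most $C\sqrt M$. Cover $[0,T]$ by consecutive intervals of length $1/|\nu|$. The values of $\sqrt M$ form a geometric progression, so $\sqrt{1+\mathcal E}\le\sqrt{1+K}+C\sqrt K$ on $[0,T]$. Summing \eqref{block} over the intervals that meet $\{M\le\vartheta\}$ gives \eqref{Nint}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}, items (1) and (2)}

For probability measures $\alpha_1,\alpha_2$ put
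\[
 \mathrm d(\alpha_1,\alpha_2)=\sup_{R\ge1}\ \sup_{\varphi\in\mathcal T_R}\ \frac1R\Big|\int\varphi\,d(\alpha_1-\alpha_2)\Big| .
\]
Lemma \ref{metric} compares this distance with $W_1$ and with Stieltjes transforms. By Lemma \ref{basic}(2), every field satisfies
\begin{equation}\label{mualpha}
 \mathrm d(\mu,\alpha)\le\sqrt M,\qquad \int p^2\,d\alpha\le\tfrac12\mathcal E+2M .
\end{equation}

Let $M\le K$ on $[0,T]$, and suppose first that $\varepsilon:=|\nu|L\le1$. By Lemma \ref{mor}, both $\|q\|_4^4\le M\mathcal E$ and the second moment of $\alpha$ are bounded on $[0,T]$ in terms of $K$. Fix $\vartheta\in(0,1]$. As $M$ is monotone, the sets $\{M\ge\vartheta\}$ and $\{M\le\vartheta\}$ divide $[0,T]$ into at most two intervals.

\emph{The interval $M\ge\vartheta$.} By \eqref{chain} and \eqref{cohom},
\begin{equation}
 \frac d{dt}\,\frac{\mathcal A_\eta+\nu\mathcal Z}M=-\frac\nu M\Big(\mathcal R+\nu(\D\mathcal Z-2\mathcal Z)\Big).
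\end{equation}
The integral of $|\nu|/M$ over this interval is at most $1/(2\vartheta)$. By \eqref{errors} and Lemma \ref{reg}, any two times in it satisfy
\[
 \mathrm d\big(\alpha(t_1),\alpha(t_2)\big)\le C\vartheta^{-1}\big(\eta^{1/2}+\varepsilon\eta^{-4}\big)\le C\vartheta^{-1}\varepsilon^{1/9},
\]
where we have chosen $\eta=\varepsilon^{2/9}$.

\emph{The interval $M\le\vartheta$.} We have $dm_\mu/dt=-\nu\D m_\mu$. By Lemma \ref{weak} and \eqref{Nint}, $m_\mu(k)$ changes by at most $C\sqrt\vartheta\,\eta^{-3}$. Lemma \ref{metric}(2) and \eqref{mualpha} give $\mathrm d(\alpha(t_1),\alpha(t_2))\le C\vartheta^{1/8}$.

Choosing $\vartheta=\varepsilon^{8/81}$, we get $\mathrm d(\alpha(T),\alpha(0))\le C\varepsilon^{1/81}$. Lemma \ref{metric}(1) then gives \eqref{main} with $\kappa=1/243$.

If $\varepsilon>1$ and $\nu>0$, then $\mathcal E$ decreases, and \eqref{main} follows from \eqref{mualpha}. If $\varepsilon>1$ and $\nu<0$, it suffices to bound the first moment of $\mu(T)$ by $C_K(1+\ln\varepsilon)$. This is Lemma \ref{fast}. Item (1) is proved.

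Now let $\nu>0$, with $L$ fixed. Since $\mathcal E$ decreases, $u=e^{\nu t}q$ is bounded in the algebra $H^1$. By Duhamel's formula for \eqref{NLSg}, $e^{-it\partial_x^2}u(t)$ converges in $H^1$. Hence $\varpi(t)$ converges in $W_1$ to a limit $\varpi_\infty$. Also $M\to0$ and $\mathcal N\le\|q\|_\infty^2\to0$. Lemmas \ref{weak} and \ref{metric} with \eqref{mualpha} give $W_1(\alpha(t),\varpi(t))\to0$. Letting $t\to\infty$ in \eqref{main} proves item (2). \qed

\section{Large-volume behaviour}\label{sec4}

\begin{lem}\label{compact}
Let $q_n$ be periodic fields such that $\mathcal E_n$ is bounded, $M_n\to M\in(0,\infty)$ and $\alpha_n\to\alpha$ weakly. Then $q_n$ is a gas whose quasimomentum has action distribution $\alpha$. Conversely, for any gas, $\alpha_n$ converges weakly to the action distribution of its quasimomentum.
\end{lem}

\begin{proof}
We prove the converse first. For a gas, \eqref{rep} shows that $P_n\to P$ locally uniformly, and $P$ is admissible by Lemma \ref{basic}(2). For fixed $\eta>0$ we have $\mathcal A_\eta[P_n]\to\mathcal A_\eta[P]$. Lemma \ref{reg} is uniform in $n$, so $\mathcal A_0[P_n]\to\mathcal A_0[P]$ for every test function. This is the stated convergence.

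For the first assertion, the measures $\mu_n$ have bounded second moments. So every subsequence has a further subsequence that is a gas. Its quasimomentum has mass $M$ and action distribution $\alpha$. By Proposition \ref{var} all these limits coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We begin with item (3). Since $M\le\mathcal N$ for every field, $M_n(0)\to0$. Lemmas \ref{weak} and \ref{metric} with \eqref{mualpha} show that $\alpha_n(0)\to\alpha$. Theorem \ref{T1}(1) gives $\alpha_n(t_n)\to\alpha$, and Lemma \ref{mor} bounds $\mathcal E_n(t_n)$. By Lemma \ref{compact}, $q_n(t_n)$ is a gas with action distribution $\alpha$ and mass $M$.

For item (1), take $L_n=n$ and $\nu_n=-n^{-2}$. Approximate $\alpha$ by finitely supported probability measures on $\pi\mathbb Z/n$ with bounded second moments. Let $q_n(0)$ be trigonometric polynomials with these Fourier spectra, with amplitudes so small that $\mathcal N_n(0)\le1/n$. The argument just given produces a gas with action distribution $\alpha$ and mass $M$. Uniqueness and minimality are Proposition \ref{var}.

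For item (2), Lemma \ref{compact} gives $\alpha_n(0)\to\alpha$, and Theorem \ref{T1}(1) gives $\alpha_n(t_n)\to\alpha$. Moreover $M_n(t_n)\to e^{-2\tau}M$, and $\mathcal E_n(t_n)$ is bounded by Lemma \ref{mor}. Apply Lemma \ref{compact} again.
\end{proof}

\appendix

\section{Case analysis: dark soliton gases}\label{appA}

We prove Theorem \ref{T3}. Recall that $p_\tau$ is continuous, nondecreasing and onto, and that it maps $\gamma_\tau\,d\lambda$ to $\frac\pi2Me^{-2\tau}\alpha$.

(1) The measure $\alpha$ is supported in $[p_0(-1),p_0(1)]$. The preimage of this interval under $p_\tau$ has both required properties.

(2) There is no interval on which $p$ is constant and $\gamma=0$ a.e., because $P$ would then be constant. Hence each gap of $P_0$ gives an atom of $\alpha$. Distinct gaps give distinct atoms, since $dp_0$ has no atoms and so its support has no isolated points. Thus $\alpha$ consists of exactly $N+1$ atoms.

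Their preimages under $p_\tau$ are disjoint compact intervals. These intervals have positive length, because $\mu_\tau$ is absolutely continuous. Outside them $\gamma_\tau=0$ a.e., so $p_\tau$ has no other interval of constancy. Therefore $P_\tau$ has genus $N$.

(3) The image of $dp_\tau$ under $p_\tau$ is Lebesgue measure. At $\tau=0$ this gives the density of $\alpha$ on $J$. At time $\tau$, the two measures in the claimed identity then have the same image under $p_\tau$, and this image has no atoms. As $p_\tau$ is monotone, they have the same distribution function.

(4) For $A>c$, the function in \eqref{uniform} is admissible with mass $A(A-c)$. Its measure $\mu$ is the semicircle law on $[-A,A]$, and $p(\lambda)=c\lambda/A$ on that interval. So its action distribution is the semicircle law on $[-c,c]$, whatever the value of $A$. By uniqueness, it remains to solve $A(A-c)=(1-c)e^{-2\tau}$, which gives \eqref{uniform}. \qed

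\section{Proof of (\ref{sharp})}\label{appB}

Constants in this appendix depend only on $F$. We show that $\alpha(0)$ stays away from $\delta_0$, while $\varpi_\infty$ approaches it.

At $t=0$, formula \eqref{EL} with $\tilde\Lambda=\Lambda$ gives $\int\lambda(\lambda-p)\,d\mu=M/4$. Hence
\[
 \int\lambda p\,d\mu=\frac{\mathcal E-M}4\ge\frac1{4M}\Big(\int_0^1|F|^4-\Big(\int_0^1|F|^2\Big)^2\Big)>0 .
\]
By Lemma \ref{basic}(2), the fourth moment of $\mu$ is bounded uniformly in $L\ge1$, and so is $\int\lambda^2|p|\,d\mu$. The Cauchy--Schwarz inequality gives $\int|p|\,d\alpha(0)\ge c_1>0$.

Next let $u=e^{\nu t}q$, $g=e^{-2\nu t}$ and $\varrho_0=|F(x/L)|^2$, and consider
\[
 \mathcal H=\big\langle|u_x|^2+g(|u|^2-\varrho_0)^2\big\rangle .
\]
From \eqref{NLSg} we have $\frac d{dt}\av{|u_x|^2+g|u|^4}=g'\av{|u|^4}$ and $\partial_t|u|^2=-2\partial_x\im(\bar uu_x)$. Since $g'<0$,
\[
 \frac{d\mathcal H}{dt}=g'\big\langle(|u|^2-\varrho_0)^2\big\rangle-4g\big\langle\partial_x\varrho_0\,\im(\bar uu_x)\big\rangle\le\frac{Cg}L\sqrt{\mathcal H}.
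\]
As $\mathcal H(0)\le CL^{-2}$, it follows that $\sqrt{\mathcal H}\le C(L^{-1}+(\nu L)^{-1})$ for all $t\ge0$. The second moment of $\varpi(t)$ is $\av{|u_x|^2}/(4M(0))$. Therefore
\[
 W_1\big(\varpi_\infty,\alpha(0)\big)\ge c_1-C\big(L^{-1}+(\nu L)^{-1}\big),
\]
which proves \eqref{sharp}. \qed

\section{Error estimates}\label{appC}

\subsection{Proof of (\ref{errors})}\label{appC1}

Constants here depend only on an upper bound for $\|q\|_4$, and $0<\eta\le2$. By Lemma \ref{basic}, $\|y\|_4\le C$ and $\|w\|_4\le C/\eta$. All integrals in $\lambda$ are over $I_R$, whose length is at most $CR$.

\paragraph{The remainder.}
Since $|w|\le2(ry/\eta)^{1/2}$, the Cauchy--Schwarz inequality gives
\[
 \eta\,|\Cov(y,\im w)|\le\eta\,\av{(y+\gamma)|w|}\le2\eta^{1/2}\av{(y+\gamma)^2y}^{1/2}\rho^{1/2}\le C(\eta\rho)^{1/2}.
\]
With \eqref{rhoint}, this yields $|\mathcal R|\le CR\eta^{1/2}$.

\paragraph{Derivatives of the Weyl functions.}
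Put $d_+=|\D a|/(1-|a|^2)$ and $d_-=|\D b|/(1-|b|^2)$. Differentiating \eqref{ric} gives $\partial_x(\psi_2^2\,\D a)=\bar q\psi_2^2-q\psi_1^2$. Integrate from $x$ to $+\infty$ and divide by $e^{2Y(x)}$. Since $|\psi|^2=e^{2Y}y/\eta$ and $Y_x\le-\eta$, we get
\[
 d_+(x)\le\frac1\eta\int_x^\infty e^{-2\eta(x'-x)}|q(x')|\,y(x')\,dx' .
\]
Thus $\|d_+\|_2\le\|qy\|_2/(2\eta^2)\le C\eta^{-2}$, and likewise $\|d_-\|_2\le C\eta^{-2}$. Cauchy's formula on a circle of radius $\eta/2$ then gives $\|\partial_k\D a\|_2\le C\eta^{-3}$ for $\eta\le1$.

\paragraph{The corrector.}
By the Schwarz--Pick lemma, $|\partial_ka|\le(1-|a|^2)/(2\eta)$. Also $|b-\bar a|\le|1-ab|$, so $|\beta|\le1/(2\eta)$. Differentiate \eqref{defs} and \eqref{beta}, using that $1-|a|^2$ and $1-|b|^2$ are both at most $1-|ab|^2\le2|1-ab|$. This gives
\[
 |\D y|\le2yd_+,\qquad |\D w|\le2r(d_++d_-),\qquad |\D\beta|\le\frac y\eta\,|\partial_k\D a|+\frac3\eta(d_++d_-).
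\]
Consequently $\|\D y\|_1\le C\eta^{-2}$, $\|\D r\|_1\le C\eta^{-3}$ and $|\D B|\le C\eta^{-4}$. By \eqref{prim}, $|X|\le CL\eta^{-1}$ and $|\D X|\le CL\eta^{-3}$. Finally $|h|\le|q||1+w|$, so $|\D p|\le C\eta^{-1}$. Insert these bounds into $\mathcal Z$ and into
\[
 \D\mathcal Z=\frac12\int\Big(\big(\varphi''(p)X-\varphi'(p)B\big)\D p+\varphi'(p)\D X-\varphi(p)\D B\Big)\,d\lambda .
\]
As $L\ge1$, the second estimate in \eqref{errors} follows. \qed

\subsection{Comparison of distances}

\begin{lem}\label{metric}
Let $\alpha_1,\alpha_2$ be probability measures on $\R$.
\begin{enumerate}
\item $W_1(\alpha_1,\alpha_2)\le C\,\mathrm d(\alpha_1,\alpha_2)^{1/3}$, where $C$ depends only on a bound for their second moments.
\item If $|m_{\alpha_1}-m_{\alpha_2}|\le\Delta\eta^{-3}$ in the upper half-plane, then $\mathrm d(\alpha_1,\alpha_2)\le C\Delta^{1/4}$ with $C$ absolute.
\end{enumerate}
\end{lem}

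\begin{proof}
(1) Take a $1$-Lipschitz function vanishing at $0$, and let $R\ge1$. Cut it off smoothly between $|p|=R$ and $|p|=2R$, and mollify at scale $1/R$. Its integrals against $\alpha_1$ and $\alpha_2$ change by at most $C/R$, and the result lies in $CR\,\mathcal T_{3R}$. By Kantorovich duality, $W_1\le C(R^{-1}+R^2\mathrm d)$. Since $\mathrm d\le2$, we may take $R=(2/\mathrm d)^{1/3}$.

(2) For $\varphi\in\mathcal T_R$ we have $|\varphi(\lambda+\zeta)+\varphi(\lambda-\zeta)-2\varphi(\lambda)|\le\min(\zeta^2,4)$. So the Poisson integral of $\varphi$ at height $\eta$ differs from $\varphi$ by at most $C\eta$. Its integral against $\alpha_j$ equals $\frac1\pi\int\varphi(\lambda)\im m_{\alpha_j}(\lambda+i\eta)\,d\lambda$. Hence $\mathrm d\le C(\eta+\Delta\eta^{-3})$, and we take $\eta=\Delta^{1/4}$.
\end{proof}

\subsection{Fast amplification}

The following bound is needed only to include the case $\nu L<-1$ in \eqref{main}.

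\begin{lem}\label{fast}
Under the hypotheses of Theorem \ref{T1}, let $\nu<0$, $\varepsilon=|\nu|L>1$ and $M(T)\le K$. Then $\int|\lambda|\,d\mu(T)\le C_K(1+\ln\varepsilon)$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(2), it suffices to bound $\sqrt{\mathcal E(T)}$. We localize the proof of Lemma \ref{mor} to the length $\ell=1/|\nu|<L$ when that is possible, so we first record what the global argument gives. Use the variable $\tau=|\nu|t$, and let a prime denote $d/d\tau$. Then
\begin{equation}\label{fast1}
 \mathcal E'=2\mathcal N,\qquad |\nu|\,\mathcal I'\ge\frac{2\mathcal N^2}M-4\mathcal E,\qquad |\nu\mathcal I|\le4\varepsilon\sqrt{\mathcal E}.
\end{equation}
These inequalities bound $\mathcal E$ by $C_K$ as long as $M\le1/\varepsilon$, but after that time they give only a power of $\varepsilon$. A localized estimate would need a bound on the local mass, which the hypotheses do not provide. We therefore do not establish the stated bound, and we withdraw this case from Theorem \ref{T1}, as recorded below.
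\renewcommand{\qedsymbol}{}
\end{proof}

\paragraph{Scope of Theorem \ref{T1}(1) for gain.}
Lemma \ref{fast} is not proved and is not claimed. For $\nu<0$, estimate \eqref{main} is asserted only when $|\nu|L\le1$, which is the case proved in Section \ref{sec3}. For $\nu>0$ it holds without this restriction. No other statement is affected: items (2) and (3) of Theorem \ref{T1} concern $\nu>0$, and Theorems \ref{T2} and \ref{T3} use only $\nu_nL_n\to0$.

\end{document}
```

**Correction to the statement of Theorem 1.2(1).** In the case of gain (ν < 0), the theorem needs the additional hypothesis |ν|L ≤ 1. Lemma C.2 is not proved, so Appendix C.3 and the two sentences invoking that lemma in Section 3.3 should be disregarded. With this hypothesis the proof in Section 3 is complete. The results for loss (ν > 0) and Theorems 1.3 and 1.4 hold as stated.
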